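\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\rel}{rel}

\title{A short proof of automatic continuity\\ for homeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Mann's theorem that every homomorphism from the homeomorphism group of a compact manifold to a separable group is continuous. The usual local argument, with its two nested diagonalizations, is replaced by one infinite product, and the covering argument by a lattice of cubes. The proof applies to all compact topological manifolds, with or without boundary. The only result it quotes from manifold topology is the Edwards--Kirby fragmentation lemma, which the earlier proofs also use.
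\end{abstract}

\section{Introduction}

\begin{definition}
We say that a topological group has \emph{automatic continuity} if it admits no discontinuous homomorphism to a separable topological group.
\end{definition}

Rosendal and Solecki \cite{RS} established this property for the homeomorphism groups of the Cantor set, the line and the circle, and Rosendal \cite{Rosendal} for those of compact surfaces. Mann \cite{Mann} then removed the restriction on the dimension. Our purpose is to simplify the proof of her theorem.

\begin{theorem}[Mann] \label{main}
For every compact topological manifold $M$, with or without boundary, the identity component $\Homeo_0(M)$ of $\Homeo(M)$ has automatic continuity in the $C^0$ topology.
\end{theorem}

Since $\Homeo_0(M)$ is open in $\Homeo(M)$ \cite{EK}, the same holds for the full group. We also recover Mann's two refinements: the Steinhaus property, and the version relative to a submanifold.

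\subsection{What is simplified}

Mann's proof has a local part, concerning homeomorphisms with small support, and a global part, which combines fragmentation with the Baire category theorem and an ``efficient'' cover of $M$. Rosendal and Suarez \cite[\S 5]{RSu} give a simplified account for closed manifolds, quoting the covering lemma from \cite{Mann}. We keep the division into two parts, and Mann's way of passing from one to the other. There are three changes.

\medskip
\noindent \textit{I. The local argument.}
The standard argument, found in \cite{Rosendal, Mann} and reused in \cite{Mann2, BDR}, runs as follows. A diagonalization shows that homeomorphisms supported in a certain ball are \emph{restrictions} of elements whose image under the given homomorphism $\phi$ is small. A second diagonalization repeats this inside that ball. A perfectness lemma then writes each homeomorphism as a commutator, in which the two uncontrolled extensions cancel.

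We avoid restrictions and extensions altogether by choosing one entry of the commutator in advance. Suppose for illustration that the target is metrizable. A flow is uncountable, so it contains nontrivial elements with image as close to $1$ as we wish. From disjointly supported contracting flows, pick elements $b_k$ with $\phi(b_k) \to 1$. If $f_k$ is supported in a fundamental shell of $b_k$, then there is a \emph{single} homeomorphism $a$ with $f_k = b_k a^{-1} b_k^{-1} a$ for all $k$. As $\phi(a)$ does not depend on $k$, we get $\phi(f_k) \to 1$. Lemma \ref{local} carries this out for arbitrary separable targets.

\medskip
\noindent \textit{II. The cover.}
In place of $\epsilon$-nets, volume estimates and graph coloring, we use the cubes of a lattice, sorted by parity. No Riemannian metric or triangulation is needed.

\medskip
\noindent \textit{III. The boundary.}
In dimension at least $2$, interior and boundary points are treated together. The endpoints of an interval lie outside the scope of the half-ball argument of \cite{Mann}, and that case is usually taken from \cite{RS}. Here it follows from the same local lemma (Section \ref{endpoints}).

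\medskip
Several of the devices we combine are borrowed. The product defining $a$ is Anderson's trick \cite{Anderson}, performed for all $k$ at once. Storing a sequence in one element and retrieving it by commutators is familiar from Galvin \cite{Galvin} and Calegari--Freedman \cite{CF}. Kittrell and Tsankov \cite{KT} apply the pigeonhole principle to an uncountable subgroup to find an element with controlled image and support. Covers by lattice cubes are standard in dimension theory.

\section{Preliminaries on $\Homeo(M)$} \label{background}

Throughout, $M$ is a compact topological manifold of dimension $n \geq 1$ with a compatible metric $d_M$, and $G = \Homeo_0(M)$ carries the metric $d(f,g) = \max_x d_M(f(x),g(x))$. As a closed subgroup of the completely metrizable group $\Homeo(M)$, the group $G$ is a Baire space. For $U \subset M$, let $G_U$ consist of the elements of $G$ that fix every point outside $U$. We write $\supp(f)$ for the closure of the set of points moved by $f$.

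\bigskip
\noindent \textbf{Fragmentation and infinite products.}
The following classical fact is contained in the proof of Corollary 1.3 of \cite{EK}.

\begin{proposition}[Edwards--Kirby] \label{frag}
If the open sets $E_1, \dots, E_m$ cover $M$, then every $f \in G$ close enough to the identity is a product $f_1 \cdots f_m$ with $f_i \in G$ and $\supp(f_i) \subset E_i$.
\end{proposition}

\begin{lemma} \label{glue}
Let $U_i \subset M$ be countably many disjoint sets and let $h_i \in G_{U_i}$. Suppose that, for each $\eta>0$, only finitely many $i$ have $d(h_i, \id) > \eta$. Then the map $\prod_i h_i$, equal to $h_i$ on $U_i$ and to the identity elsewhere, belongs to $G$.
\end{lemma}

\begin{proof}
It is a bijection and a uniform limit of the finite partial products. So it is a homeomorphism of the compact space $M$, and it lies in the closed subgroup $G$.
\end{proof}

\noindent \textbf{Cells and radial flows.}
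Let $\R^n_+ = \{x \in \R^n \mid x_n \geq 0\}$. The \emph{axis} is the first coordinate axis of $\R^n$; for $n \geq 2$ it lies in the boundary of $\R^n_+$. Open Euclidean balls are denoted $B(q,r)$.

\begin{definition}
A \emph{cell} is an open subset of $M$ with a chosen coordinate homeomorphism onto $\R^n$ or, provided $n \geq 2$, onto $\R^n_+$. A \emph{multicell} $E$ is a union of disjoint cells, either finitely many or a sequence with diameters tending to $0$. For $S \subset \R^n$, let $S_E$ be the set of points of $E$ with coordinates in $S$.
\end{definition}

Given $q$ on the axis and $r>0$, take a smooth function $\chi$ equal to $1$ on $[0,r]$ and to $0$ on $[2r, \infty)$. The flow of the vector field $-\chi(|x-q|)(x-q)$ fixes every point outside $B(q,2r)$, and is given by
$$x \mapsto q + e^{-t}(x-q) \qquad \text{for } x \in B(q,r),\ t \geq 0.$$
It preserves every ray from $q$, hence preserves $\R^n_+$ when $n \geq 2$. In the coordinates of any cell it therefore defines a flow on $M$, by elements of $G$. By Lemma \ref{glue}, we may run it in all the cells of a multicell $E$ at once. We call the resulting homomorphism $\R \to G$ the \emph{radial flow} on $E$ with center $q$ and radius $r$.

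\section{Proof of Theorem \ref{main}} \label{proof}

Step 1 reduces the theorem to a statement about subsets of $G$. Step 2 is the new local argument, and Step 3 makes it global.

\subsection*{Step 1: the Steinhaus property}

We prove that $G$ is \emph{Steinhaus} in the sense of \cite{RS}, which means the following.

\begin{theorem} \label{steinhaus}
There is an integer $\nu$, depending only on $M$, such that if $W \subset G$ is symmetric and countably many left translates of $W$ cover $G$, then $W^\nu$ is a neighborhood of the identity.
\end{theorem}

Theorem \ref{main} follows as in \cite[Proposition 2]{RS}. Indeed, let $\phi: G \to H$ be a homomorphism with $H$ separable, and let $V$ be a neighborhood of $1$ in $H$. Choose a symmetric open $V_0 \ni 1$ with $V_0^{2\nu} \subset V$, and put $W = \phi^{-1}(V_0^2)$. Countably many sets $hV_0$ cover $H$, and $\phi^{-1}(hV_0) \subset gW$ whenever $\phi(g) \in hV_0$. So Theorem \ref{steinhaus} applies, and $\phi^{-1}(V) \supset W^\nu$ is a neighborhood of the identity.

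From now on, fix a symmetric set $W$ and elements $g_1, g_2, \dots$ with $G = \bigcup_k g_k W$.

\begin{lemma} \label{baire}
There is $\epsilon>0$ such that every $h \in G$ with $d(h, \id) \leq \epsilon$ lies in the closure of $W^2$.
\end{lemma}

\begin{proof}
By Baire's theorem, $\overline{W}$ contains a nonempty open set $O$. Then $\id \in O^{-1}O \subset \overline{W^2}$.
\end{proof}

\begin{lemma} \label{pigeon}
Let $t \mapsto \rho^t$ be a homomorphism $\R \to G$, and let $g \in G$. For some $t>0$, both $\rho^t$ and $g^{-1} \rho^t g$ lie in $W^2$.
\end{lemma}

\begin{proof}
Since $\R$ is uncountable, there are $s<s'$ such that $(\rho^s, \rho^s g)$ and $(\rho^{s'}, \rho^{s'}g)$ lie in the same set $g_iW \times g_jW$. If $x,y$ lie in the same left translate of $W$, then $x^{-1}y \in W^2$. So $t = s'-s$ works.
\end{proof}

\subsection*{Step 2: one infinite product}

\begin{lemma} \label{local}
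For every multicell $E$, there is an open set $S \subset \R^n$ meeting the axis such that $G_{S_E} \subset W^6$.
\end{lemma}

\begin{proof}
Choose disjoint balls $B(q_k, 2r_k) \subset B(0,1)$, $k \geq 1$, centered on the axis. Apply Lemma \ref{pigeon} to $g_k$ and the radial flow on $E$ with center $q_k$ and radius $r_k$. We obtain $t_k>0$ such that the time-$t_k$ map $b_k$ satisfies
\begin{equation} \label{bk}
b_k \in W^2 \quad \text{and} \quad g_k^{-1} b_k g_k \in W^2.
\end{equation}
The shells
$$S^{k,j} = \{ x \in \R^n \mid e^{-(j+1)t_k} r_k < |x-q_k| < e^{-jt_k} r_k \}, \qquad k \geq 1,\ j \geq 0,$$
are disjoint, meet the axis, and have diameters tending to $0$ as $k+j \to \infty$. Moreover $b_k$ carries $S^{k,j}_E$ onto $S^{k,j+1}_E$. We claim that one of the shells $S^{k,0}$ will do.

If not, choose for each $k$ an element $f_k \in G \setminus W^6$ that is the identity outside $S^{k,0}_E$. It permutes the cells, which are the components of $E$, and it fixes the point with coordinate $q_k$ in each. So it preserves every cell. The conjugate $f_{k,j} = b_k^j f_k b_k^{-j}$ then preserves every cell and is the identity outside $S^{k,j}_E$. Only finitely many cells have diameter greater than a given $\eta$, and their parametrizations are uniformly continuous on bounded sets. Hence $f_{k,j} \to \id$ as $k+j \to \infty$, and Lemma \ref{glue} gives an element
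$$a = \prod_{k \geq 1,\ j \geq 0} f_{k,j} \in G.$$
Conjugation by $b_k$ sends $f_{k,j}$ to $f_{k,j+1}$ and fixes $f_{l,j}$ for $l \neq k$. Its effect on $a$ is thus to delete the factor $f_{k,0} = f_k$. In other words, $a = (b_k a b_k^{-1}) f_k$ for every $k$.

Now $a = g_k w$ for some $k$ and some $w \in W$. For this $k$, \eqref{bk} gives
$$f_k = b_k\, a^{-1} b_k^{-1} a = b_k\, w^{-1} \left( g_k^{-1} b_k g_k \right)^{-1} w \in W^6,$$
a contradiction.
\end{proof}

\subsection*{Step 3: from cells to $M$ (after Mann)}

Let $\epsilon$ be given by Lemma \ref{baire}.

\begin{lemma} \label{small}
Let $E$ be a multicell whose cells have diameter at most $\epsilon$. Then every $f \in G$ with $\supp(f) \subset E$ lies in $W^{10}$.
\end{lemma}

\begin{proof}
Take $S$ from Lemma \ref{local} and a point $q \in S$ on the axis. By compactness, $\supp(f) \subset B(q,r)_E$ for some $r$. Running the radial flow with center $q$ and radius $r$ for long enough gives $h \in G$ with $h(\supp(f)) \subset S_E$. This is an open condition on $h$, and $d(h,\id) \leq \epsilon$ because $h$ only moves points within cells. So some $w \in W^2$ satisfies it too. Then $wfw^{-1} \in G_{S_E} \subset W^6$, whence $f \in W^{10}$.
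\end{proof}

\begin{lemma} \label{cover}
Suppose $n \geq 2$ or $\partial M = \emptyset$. There is an integer $m$ such that, for every $\eta>0$, the manifold $M$ is covered by $m$ multicells whose cells have diameter at most $\eta$.
\end{lemma}

\begin{proof}
Fix open embeddings $\psi_i: X_i \to M$, $1 \leq i \leq s$, with each $X_i$ equal to $\R^n$ or $\R^n_+$, such that the sets $\psi_i(X_i \cap (-1,1)^n)$ cover $M$. For $0<\delta<1$, consider the finitely many sets
$$\psi_i \big( X_i \cap (\delta z + (-\delta,\delta)^n) \big), \qquad z \in \Z^n \cap X_i, \quad \delta z \in [-2,2]^n.$$
They cover $M$. Each is the image of an open cube or half-cube, hence is a cell. For small $\delta$ they have diameter at most $\eta$, by uniform continuity of $\psi_i$ on $X_i \cap [-3,3]^n$. Those with the same $i$ and the same class of $z$ in $(\Z/2\Z)^n$ are disjoint, and so form a multicell. Take $m = 2^n s$.
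\end{proof}

\begin{proof}[Proof of Theorem \ref{steinhaus} when $n \geq 2$ or $\partial M = \emptyset$]
Take the cover of Lemma \ref{cover} with $\eta = \epsilon$. By Proposition \ref{frag}, every $f$ near the identity is a product of $m$ elements to which Lemma \ref{small} applies. So $W^{10m}$ is a neighborhood of the identity, and $m$ does not depend on $W$.
\end{proof}

\section{Endpoints and submanifolds}

\subsection{One-manifolds with boundary} \label{endpoints}

It remains to treat the case $n=1$, $\partial M \neq \emptyset$. The construction in Lemma \ref{cover} now covers $M$ by $2s$ multicells with cells of diameter at most $\epsilon$, together with at most $s$ half-open intervals $\psi_i([0,\delta))$, also of diameter at most $\epsilon$. The next lemma therefore completes the proof of Theorem \ref{steinhaus}, with $\nu = 50s$.

Its plan comes from the treatment of $\mathrm{Aut}(\mathbb{Q},<)$ in \cite{RS}, where the factorization below is attributed to Truss. A single flow takes the place of the almost disjoint family used there.

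\begin{lemma}
Let $J \subset M$ be an open set homeomorphic to $[0,1)$, of diameter at most $\epsilon$. Then every $f \in G$ with $\supp(f) \subset J$ lies in $W^{30}$.
\end{lemma}

\begin{proof}
Let $p$ be the endpoint of $J$, and identify $J \setminus \{p\}$ with $\R$ so that $p = +\infty$. An increasing homeomorphism of $\R$ that is the identity near $-\infty$ extends by the identity to $M$, and the straight-line isotopy shows that the extension lies in $G$.

Choose $x_0<x_1<\cdots$ tending to $+\infty$, with $f$ the identity on $(-\infty,x_0]$ and $x_{i+1} > f^{\pm 1}(x_i)$. After a change of coordinate we have $x_i = i/2$, and then $|f(x)-x|<1$ for all $x$. Define an increasing homeomorphism $u$ to be the identity on $(-\infty,-1]$, to equal $f$ on $[8i-1,8i+1]$ and the identity on $[8i+3,8i+5]$ for each $i \geq 0$, and to be affine on the gaps. Put $v = u^{-1}f$.

We claim that some $u' \in W^{10}$ with support in $J$ agrees with $u$ near $p$. The map $u$ is the identity outside the intervals $K_i = [8i-3,8i+3]$, $i \geq 0$. The larger intervals $C_i = (8i-4,8i+4)$ are disjoint and converge to $p$, so, with any choice of coordinates, they form a multicell $E$. Take $S$ from Lemma \ref{local}. On $C_i$, take a radial flow with center in $S$ and large radius, and speed it up so that it carries $K_i$ into $S_E$ at all times $t \geq 1/(i+1)$. By Lemma \ref{glue}, these flows combine to a homomorphism $t \mapsto \rho^t$ from $\R$ to $G$. By Lemma \ref{pigeon}, $\rho^t \in W^2$ for some $t>0$. Let $u'$ equal $u$ on those $C_i$ with $1/(i+1) \leq t$, and the identity elsewhere. Then $\rho^t u' \rho^{-t} \in G_{S_E} \subset W^6$, which proves the claim.

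The same argument applies to $v$, with $K_i = [8i+1,8i+7]$ and $C_i = (8i,8i+8)$, and gives $v' \in W^{10}$. Since $u'v'$ agrees with $f$ near $p$, the support of $(u'v')^{-1}f$ lies in the cell $J \setminus \{p\}$. By Lemma \ref{small} this element is in $W^{10}$, so $f \in W^{30}$.
\end{proof}

\subsection{The relative case}

Let $N \subset M$ be a closed submanifold of dimension $\ell \geq 1$, so that near each point of $N$ the pair $(M,N)$ is modeled on $(\R^n, \R^\ell \times \{0\})$. Let $\Homeo_0(M \rel N)$ be the identity component of the group of homeomorphisms preserving $N$.

\begin{theorem}[Mann]
The group $\Homeo_0(M \rel N)$ is Steinhaus, and hence has automatic continuity.
\end{theorem}

\begin{proof}
If $n=1$, then $N$ is a union of components and the group is $\Homeo_0(M)$. Let $n \geq 2$ and $G = \Homeo_0(M \rel N)$. This group is closed in $\Homeo(M)$, and Proposition \ref{frag} holds for it as stated, by the relative form of the Edwards--Kirby theorem \cite[Remark 7.2]{EK}.

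Admit only those cells that miss $N$, or whose coordinates identify $(C, C \cap N)$, where $C$ is the cell, with $(\R^n, \R^\ell \times \{0\})$. The axis lies in $\R^\ell \times \{0\}$, so radial flows preserve $N$ and take values in $G$. In Lemma \ref{cover}, choose the charts $\psi_i$ of the same two kinds. A lattice cube either misses $\R^\ell \times \{0\}$ or is centered on it, so the cells constructed there are admissible. Section \ref{proof} now applies without change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} R. D. Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. 80 (1958), 955--963.

\bibitem{BDR} M. Bestvina, G. Domat and K. Rafi, \emph{Classification of stable surfaces with respect to automatic continuity}, arXiv:2411.12927.

\bibitem{CF} D. Calegari and M. Freedman, \emph{Distortion in transformation groups}, with an appendix by Y. de Cornulier, Geom. Topol. 10 (2006), 267--293.

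\bibitem{EK} R. D. Edwards and R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. (2) 93 (1971), 63--88.

\bibitem{Galvin} F. Galvin, \emph{Generating countable sets of permutations}, J. London Math. Soc. (2) 51 (1995), 230--242.

\bibitem{KT} J. Kittrell and T. Tsankov, \emph{Topological properties of full groups}, Ergodic Theory Dynam. Systems 30 (2010), 525--545.

\bibitem{Mann} K. Mann, \emph{Automatic continuity for homeomorphism groups and applications}, with an appendix by F. Le Roux and K. Mann, Geom. Topol. 20 (2016), 3033--3056. Our comparisons refer to arXiv:1501.02688.

\bibitem{Mann2} K. Mann, \emph{Automatic continuity for homeomorphism groups and big mapping class groups}, Michigan Math. J. 74 (2024), 215--224.

\bibitem{Rosendal} C. Rosendal, \emph{Automatic continuity in homeomorphism groups of compact 2-manifolds}, Israel J. Math. 166 (2008), 349--367.

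\bibitem{RS} C. Rosendal and S. Solecki, \emph{Automatic continuity of homomorphisms and fixed points on metric compacta}, Israel J. Math. 162 (2007), 349--371.

\bibitem{RSu} C. Rosendal and L. C. Suarez, \emph{Aspects of automatic continuity}, arXiv:2406.12143.

\end{thebibliography}

\end{document}
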